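# A Short Proof of the Classification of Priorities for Which Deferred Acceptance Is Obviously Strategyproof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas (2021) determined the priorities under which deferred acceptance (DA) has an obviously strategyproof implementation. They are the *limited cyclic* priorities, or equivalently those avoiding seven small patterns. His proof enumerates markets of sizes three and four and treats five groups of patterns separately. We give a short, self-contained proof of the whole theorem. Six of the seven patterns share one description: each of their three lists starts a cycle in the sense of Ergin (2002). This description yields a single rejection chain that rules out all six. It also yields a direct induction that replaces both enumerations.

## 1 Introduction

A strategyproof mechanism helps its participants only if they can see that honesty is safe. Li [Li17] made this requirement precise. A mechanism is *obviously strategyproof* (OSP) if, at each of a participant's moves, every outcome that can follow honest play is at least as good as every outcome that can follow a deviation.

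Consider $n$ applicants and $n$ positions, where each position has a fixed priority list over the applicants. Applicant-proposing deferred acceptance [GS62] is strategyproof for the applicants [DF81]. *For which priorities can it be made obviously so?* Ashlagi and Gonczarowski [AG18] showed that the acyclic priorities of Ergin [Erg02] admit an OSP implementation, and that some cyclic priorities do while others do not. Thomas [Tho21] gave the complete answer.

Here is a typical cyclic example that is OSP. Lists are written as words, highest priority first, and parentheses mark exchanged neighbors.

$$
1,2,3:\ a\,b\,c\,d\,e \qquad\quad 4:\ a\,(c\,b)\,(e\,d) \qquad\quad 5:\ (b\,a)\,(d\,c)\,e
$$

*Limited cyclic* priorities (Definition 3.1) are obtained by stacking blocks of this form and blocks of one or two applicants. They are implemented by two small mechanisms, $\mathtt{2Tr}$ and $\mathtt{3Lu}$, described in Section 3. We reprove the following.

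**Main Theorem** ([Tho21])**.** *For a priority set $q$, these four statements are equivalent.*

1. *DA with priorities $q$ is OSP implementable.*
2. *$q$ is limited cyclic.*
3. *DA with priorities $q$ has an OSP implementation composed of $\mathtt{2Tr}$ and $\mathtt{3Lu}$.*
4. *No restriction of $q$ is, up to relabeling, a priority set in Figure 1.*

| Position | (a) | (b) | (c) | (d) | (e) |
|---|---|---|---|---|---|
| 1 | $abc$ | $abc$ | $abc$ | $abc$ | $abcd$ |
| 2 | $bca$ | $abc$ | $acb$ | $bac$ | $abdc$ |
| 3 | $cab$ | $cab$, $cba$ or $bca$ | $cba$ | $cba$ | $acbd$ |
| 4 | | | | | $bacd$ |

*Figure 1. The seven forbidden priority sets, labeled as in [Tho21].*

### 1.1 Intuition and layout of the proof

Call a priority set with three applicants and three positions a *tangle* if the last applicant on each list outranks the first applicant on that list at some other position. The tangles are exactly (a)–(d). We use this description in both directions.

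If a tangle is present, each of its lists supports a chain of rejections in which every applicant loses her favorite position. An applicant who may lose her favorite cannot obviously be asked to distinguish herself from a type that may win it. The chains link enough types in this way that nobody can be asked the first question.

If no tangle is present, one cycle on three applicants determines how every other position ranks them. This pins down the top applicant's place on every list. We delete her, apply induction, and put her back. She extends the alternating pattern unless (e) appears.

Section 3 constructs the mechanism, and Section 4 assembles the theorem. Appendices A and B prove the two claims just sketched.

### 1.2 Discussion

The theorem, the forbidden patterns and the mechanisms are not new. Our contribution is the proof that OSP priorities must be limited cyclic, including the characterization by forbidden patterns.

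The proof in [Tho21], the only earlier one we know of, quotes the impossibility of (a) from [AG18]. It treats (b)–(e) in four arguments with over thirty tabulated runs of DA. It then enumerates the $3\times3$ priority sets and the cyclic $4\times4$ sets that survive, before an induction that deletes the top applicant.

Here one rejection chain handles (a)–(d), and two further runs handle (e). We keep the idea of deleting the top applicant, but a short lemma on triples replaces the enumerations. The only outside result we use is that the order of proposals in DA does not matter.

### 1.3 Additional related work

Restricting the types and examining the first informative question is the method of [Li17, AG18], also used in [Tho21]. Golowich and Li [GL21] develop it into a general criterion, using a graph of types that cannot be separated. Our Lemma A.1 is in effect a test for that graph to be connected. The favorites we allow are those occurring in the subdomains of [AG18, Tho21], but we admit *every* type with such a favorite, which makes the verification uniform.

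The rejection chain is the one behind Ergin's theorem [Erg02]. The absence of three different top applicants is Troyan's weak acyclicity [Tro19], whose necessity for DA is also recorded by Mandal [Man22]. The mechanism $\mathtt{2Tr}$ and the three-applicant case of $\mathtt{3Lu}$ come from [AG18], and the general $\mathtt{3Lu}$ from [Tho21]. We analyze them in the language of clinching and passing of Pycia and Troyan [PT23].

## 2 Preliminaries and prior results

### 2.1 Mechanisms and obvious strategyproofness

We use the model of [Tho21], with $n$ applicants and $n$ positions. An applicant's *type* is a strict ranking of all positions, and she cares only about her own position. Her *favorite* is the position she ranks first. A *profile* specifies a type for each applicant.

A *mechanism* is a finite rooted tree with a matching at each leaf and a *mover* at each other node. Every node carries a set of types for each applicant, and at the root these sets contain all types. The children of a node partition the mover's set and leave the other sets unchanged. Thus each of the mover's remaining types takes one *action*, and each profile follows a path to a leaf. The mechanism *implements* the resulting map from profiles to matchings.

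**Definition 2.1** ([Li17, AG18])**.** A mechanism is *OSP* if the following holds at every node. Suppose profiles $p$ and $p'$ both reach the node, and the mover $i$ takes different actions under $p_i$ and $p'_i$. Then type $p_i$ weakly prefers $i$'s position at $p$ to $i$'s position at $p'$.

### 2.2 Matching mechanisms

A *priority set* $q$ gives each position $x$ a strict order $\succ_x$ on the applicants. A *restriction* of $q$ keeps some of the applicants and some of the positions, with the induced orders.

In DA, an applicant who is not currently held proposes to her best position that has not rejected her. The position holds the highest-priority applicant to have proposed to it and rejects the others. This repeats until everyone is held. Whichever applicant is chosen to propose at each step, the result is the applicant-optimal stable matching [GS62, MW71, DF81]. We write $\mathtt{DA}^q$ for this rule, and call $q$ *OSP* if some OSP mechanism implements it.

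## 3 Proof that limited cyclic priorities are OSP

**Definition 3.1** ([Tho21])**.** Priorities of at least three positions over $k\ge3$ applicants are *two-adjacent-alternating*, or *alternating* for short, if there are a *base order* $a_1a_2\cdots a_k$ and two positions $u,v$ such that:

- the list of $v$ is the base order with the pairs $(a_1,a_2),(a_3,a_4),\dots$ exchanged;
- the list of $u$ is the base order with the pairs $(a_2,a_3),(a_4,a_5),\dots$ exchanged;
- every other list is the base order.

Priorities are *limited cyclic* if the applicants can be divided into a sequence of *blocks* such that every position ranks earlier blocks above later ones, and the priorities are alternating on each block of size at least three.

The mechanism runs in rounds. Each round calls some applicants from the first block, matches them, and removes them with their positions. Let $R$ be the set of remaining positions, and take favorites within $R$.

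An applicant who *picks from* a set is matched to her best position in it. An applicant who *may clinch in* $C$ has one action for each position of $C$, which matches her there, and one more action, *pass*. Unless the rules below tell her to pass, she clinches her best position in $C$. Actions taken by no type are omitted.

**The round $\mathtt{2Tr}$.** Suppose the first block is $\{a,b\}$, and let $U$ be the set of positions where $a$ outranks $b$. First $a$ may clinch in $U$; she passes if her favorite is outside $U$. Next $b$ picks from the untaken positions. Finally, if $a$ passed, she picks from what is left. A block $\{a\}$ is the degenerate case in which $a$ picks from $R$.

**The round $\mathtt{3Lu}$.** Suppose the first block is alternating, with base order beginning $a,b,c$. Put $X=R\setminus\{u,v\}$. On these three applicants the lists are $abc$ on $X$, $acb$ at $u$, and $bac$ at $v$.

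1. Applicant $a$ may clinch in $R\setminus\{v\}$, which ends the round. If her favorite is $v$, she passes and holds $v$.
2. Applicant $b$ may clinch in $R\setminus\{u\}$, in which case go to step 4. If her favorite is $u$, she passes and holds $u$.
3. Applicant $c$ may clinch in $X$, which ends the round. If her best position in $R\setminus\{v\}$ is $u$, she passes and takes $u$ from $b$, who then picks from $R\setminus\{u\}$.
4. If $b$ has taken $v$, then $a$ is displaced and picks from $R\setminus\{v\}$. If $a$ thereby takes $u$ from $c$, then $c$ picks from $X$.

When the round ends, each applicant who was called keeps the position she holds.

**Theorem 3.2.** *If $q$ is limited cyclic, these rounds form an OSP implementation of $\mathtt{DA}^q$.*

*Proof.* **The rounds can continue.** After a round, what remains of an alternating block is a final segment of its base order. Suppose this segment has at least three members, so that at least three positions remain. If $u$ and $v$ both remain, the segment is alternating, possibly with their roles exchanged. Otherwise its lists differ only by disjoint exchanges of neighbors, so it splits into blocks of size at most two. Hence the remaining priorities are limited cyclic.

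**The outcome is that of DA.** In $\mathtt{2Tr}$, the two applicants receive their favorites if these differ. If they coincide, the one with higher priority there receives it, and the other receives her second choice. In $\mathtt{3Lu}$, the steps are proposals of DA, omitting only a proposal of $c$ to $v$, which would fail because $a$ or $b$ holds $v$. So each round carries out an initial part of a run of DA.

At the end of a round, each called applicant outranks all uncalled applicants at the position she holds. Indeed, the only possible exceptions are $a$ at $v$ before $b$ is called, $b$ at $u$ before $c$ is called, and $c$ at $v$, and no round ends in any of these situations. These matches are therefore final, and the rest of the run is DA on the remaining market.

**The mechanism is OSP.** Each applicant moves in only one round, which determines her position. A pick satisfies Definition 2.1, since each action fixes the mover's position and she takes the best one. The other moves are listed below. In each row, the mover may clinch in $C$ and is certain to end in $P$.

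| Mover | $P$ | $C$ |
|---|---|---|
| $a$ in $\mathtt{2Tr}$ | $R$ | $U$ |
| $a$ in $\mathtt{3Lu}$ | $R$ | $R\setminus\{v\}$ |
| $b$ in $\mathtt{3Lu}$ | $R$ | $R\setminus\{u\}$ |
| $c$ in $\mathtt{3Lu}$ | $R\setminus\{v\}$ | $X$ |

A type that clinches receives her best position in $P$, so no deviation can do better. A type that passes either receives her best position in $P$ or later picks from a set containing $C$. She therefore does at least as well as by any clinch. ∎

## 4 Proof of main theorem

The other direction consists of two statements, proved in Appendix B.

**Theorem 4.1.** *If some restriction of $q$ appears in Figure 1, up to relabeling, then $q$ is not OSP.*

**Theorem 4.2.** *If no restriction of $q$ appears in Figure 1, up to relabeling, then $q$ is limited cyclic.*

*Proof of the Main Theorem.* Theorem 4.1 gives (1) ⇒ (4), Theorem 4.2 gives (4) ⇒ (2), and Theorem 3.2 gives (2) ⇒ (3). The implication (3) ⇒ (1) is immediate. ∎

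## A Key technical lemma

**Lemma A.1.** *Let $q'$ be a restriction of $q$ to $m\geq1$ applicants and $m$ positions. Give each of these applicants $i$ a set $F_i$ of one or two of these positions. In the restricted market, call a type of $i$ admissible if its favorite lies in $F_i$, and call a profile admissible if all its types are. Suppose that $\mathtt{DA}^{q'}$ satisfies the following for every $i$.*

- **(Win)** *For each $x\in F_i$, applicant $i$ receives $x$ at some admissible profile.*
- **(Lose)** *For each $x\in F_i$, at some admissible profile $i$ has favorite $x$ and does not receive it.*
- **(Switch)** *If $|F_i|=2$, at some admissible profile $i$ has one element of $F_i$ as her favorite and receives the other.*

*Then $q$ is not OSP.*

*Proof.* Regard admissible profiles as profiles of the whole market, as follows. The $m$ inside applicants append the outside positions to their lists in a fixed order. The outside applicants have fixed types, with distinct outside positions as favorites. No inside applicant is rejected by all $m$ inside positions, since she has only $m-1$ rivals there. Hence the two groups never meet, and the inside applicants are matched by $\mathtt{DA}^{q'}$.

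Suppose an OSP mechanism implements $\mathtt{DA}^q$. By (Win) and (Lose), the admissible profiles do not all reach the same leaf. Let $h$ be the last node that they all reach. Its mover $i$ is an inside applicant whose admissible types do not all take the same action at $h$.

Fix $x\in F_i$. Every admissible type $\tau$ with favorite $x$ fails to receive $x$ at some admissible profile. To see this, substitute $\tau$ into the profile given by (Lose): DA does not read the rest of $i$'s list until $x$ has rejected her. By Definition 2.1, $\tau$ must therefore take the same action at $h$ as any type $\sigma$ of $i$ that receives $x$ at some admissible profile.

By (Win) such a $\sigma$ exists, so all admissible types with favorite $x$ take a single action. If $|F_i|=2$, then (Switch) supplies, for one element of $F_i$, a $\sigma$ whose favorite is the other element. So the two actions coincide. All admissible types of $i$ thus act alike at $h$, a contradiction. ∎

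## B Proof of Theorems 4.1 and 4.2

### B.1 Tangles

Recall that in a tangle, the last applicant on each of the three lists outranks the first applicant on that list somewhere else. In particular, three lists on three applicants form a tangle whenever they begin with three different applicants.

**Lemma B.1.** *Up to relabeling, the tangles are exactly (a)–(d) of Figure 1.*

*Proof.* The listed sets are tangles by inspection. Conversely, nobody is first on all three lists of a tangle.

Suppose the three first applicants are distinct, and map each to the applicant who is second on her list. This map is either a 3-cycle, giving (a), or contains a 2-cycle, giving (d).

Otherwise we may assume that $a$ is first at positions 1 and 2. The last applicant on each of these two lists must outrank $a$ at position 3. We get (b) if these last applicants are the same, and (c) if they differ. ∎

### B.2 The forbidden priorities are not OSP

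**Lemma B.2** (Rejection chain)**.** *In a market with applicants $r,s,t$ and positions $x,y,z$, suppose $r\succ_x s\succ_x t$ and $t\succ_z r$. Let $r$ have favorite $z$, and let $s$ and $t$ have favorite $x$. The types can be completed so that nobody receives her favorite. They can also be completed so that any one chosen applicant receives $y$.*

*Proof.* Let the second choices of $t,r,s$ be $z,x,y$, respectively. Then $x$ rejects $t$, who displaces $r$ from $z$, who displaces $s$ from $x$, who ends at $y$. If $t$ or $r$ ranks $y$ second instead, the chain stops when she is rejected, and she ends at $y$. ∎

*Proof of Theorem 4.1.* We apply Lemma A.1 with the following sets.

| Pattern | $F_a$ | $F_b$ | $F_c$ | $F_d$ |
|---|---|---|---|---|
| (a), (d) | $\{2,3\}$ | $\{1,3\}$ | $\{1,2\}$ | |
| (b), (c) | $\{3\}$ | $\{1,2\}$ | $\{1,2\}$ | |
| (e) | $\{4\}$ | $\{3\}$ | $\{2,3\}$ | $\{1,2\}$ |

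Applicants with distinct favorites all receive them. So (Win) holds in the first row by the favorites $(2,3,1)$ and $(3,1,2)$, and in the second row by $(3,1,2)$ and $(3,2,1)$. In a tangle, Lemma B.2 applies with any position as $x$, for a suitable $z$.

**Patterns (a) and (d).** Here $F_i$ consists of the two positions where $i$ is not first. Apply Lemma B.2 at each $x$; its profiles are admissible. They show that both applicants with $x\in F_i$ can lose $x$, which is (Lose). They also show that the applicant $r$ who is first at $x$ can receive $y$ with favorite $z$. Since $F_r=\{y,z\}$ and each applicant is first somewhere, this is (Switch).

**Patterns (b) and (c).** Apply Lemma B.2 at $x=1$ and at $x=2$, with $r=a$ and $z=3$. Its profiles are again admissible. They show that $a$ can lose 3 and that $b$ and $c$ can lose $x$, which is (Lose). Each of $b,c$ can also receive $y$, the other element of $\{1,2\}$, which is (Switch).

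**Pattern (e).** Consider two admissible profiles, given by first and second choices. Each sets off one chain of rejections, after which everyone holds her second choice.

| $a$ | $b$ | $c$ | $d$ | Rejections, in order |
|---|---|---|---|---|
| $4,3$ | $3,4$ | $3,1$ | $1,2$ | $b$ from 3, $a$ from 4, $c$ from 3, $d$ from 1 |
| $4,2$ | $3,4$ | $2,3$ | $2,1$ | $c$ from 2, $b$ from 3, $a$ from 4, $d$ from 2 |

Together they give (Lose). The first gives (Switch) for $d$, who receives 2. The second gives (Switch) for $c$, who receives 3. The remaining instances of (Win) follow from the distinct favorites $(4,3,2,1)$. ∎

### B.3 Proof of main result

**Lemma B.3.** *Suppose no restriction of $q$ is a tangle. If $i\succ_u j\succ_u k$ and $k$ outranks both $i$ and $j$ at $v$, then $i\succ_x k\succ_x j$ at every position $x\ne u,v$.*

*Proof.* Restrict to $i,j,k$ and $u,v,x$. Since $k$ is last at $u$ and first at $v$, both of these lists meet the condition in the definition of a tangle. So the list of $x$ does not: its first applicant outranks its last applicant at all three positions. Being last at $u$ and first at $v$, applicant $k$ can be neither of these two. Thus $k$ is in the middle at $x$, and $i\succ_u j$ fixes the order of the others. ∎

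*Proof of Theorem 4.2.* Fix the $n$ positions. We show by induction on $m\le n$ that priorities over $m$ applicants with no tangle and no copy of (e) are limited cyclic. By Lemma B.1, this suffices. The cases $m\le2$ are trivial, so let $n\ge m\ge3$.

At most two applicants are first on some list, since three would give a tangle. If there is only one, or there are two and they fill the first two places of every list, take them as the first block and apply induction.

Otherwise, name them $a$ and $b$ so that some list $u$ begins $a,c$ with $c\ne b$. Let $v$ be a list beginning with $b$. By Lemma B.3,

$$a\succ_x b\succ_x c\qquad\text{for every }x\ne u,v, \tag{$*$}$$

and at least one such $x$ exists. Moreover, $a$ is second at $v$. If some other applicant were second there, Lemma B.3 with the roles of $u$ and $v$ exchanged would give $b\succ_x a$, contrary to $(*)$. Hence:

- $a$ is first everywhere except at $v$, where she is second, behind $b$;
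- $c$ outranks $b$ at $u$ and nowhere else.

Delete $a$. By induction the remaining priorities are limited cyclic. Let $S$ be their first block. It contains $b$ and $c$, who are first at $v$ and $u$, respectively. Every position ranks $S\cup\{a\}$ above all other applicants, so it remains to show that the priorities on $S\cup\{a\}$ are alternating.

If $S=\{b,c\}$, the lists are $acb$ at $u$, $bac$ at $v$, and $abc$ elsewhere, as required.

If $|S|\ge3$, the priorities on $S$ are alternating. Only the first two members of the base order are ever first, so these two are $b$ and $c$. Since $c$ outranks $b$ only at $u$, the base order is $b,c,d,\dots$, and $u$ is the position that exchanges the pairs starting with $(b,c)$. Let $w\ne u$ be the position that exchanges the pairs starting with $(c,d)$.

If $w=v$, restoring $a$ gives alternating priorities with base order $a,b,c,d,\dots$, and we are done. If $w\ne v$, then $n\ge m\ge4$ provides a position $x\notin\{u,v,w\}$. On $a,b,c,d$ the lists are

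$$x:\ abcd,\qquad w:\ abdc,\qquad u:\ acbd,\qquad v:\ bacd.$$

This is pattern (e), which is excluded. ∎

## References

[AG18] I. Ashlagi and Y. A. Gonczarowski. Stable matching mechanisms are not obviously strategy-proof. *Journal of Economic Theory* 177:405–425, 2018.

[DF81] L. E. Dubins and D. A. Freedman. Machiavelli and the Gale–Shapley algorithm. *American Mathematical Monthly* 88:485–494, 1981.

[Erg02] H. I. Ergin. Efficient resource allocation on the basis of priorities. *Econometrica* 70:2489–2497, 2002.

[GL21] L. Golowich and S. Li. On the computational properties of obviously strategy-proof mechanisms. arXiv:2101.05149, 2021.

[GS62] D. Gale and L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69:9–15, 1962.

[Li17] S. Li. Obviously strategy-proof mechanisms. *American Economic Review* 107:3257–3287, 2017.

[Man22] P. Mandal. Simple dominance of fixed priority top trading cycles. arXiv:2204.02154, 2022.

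[MW71] D. G. McVitie and L. B. Wilson. The stable marriage problem. *Communications of the ACM* 14:486–490, 1971.

[PT23] M. Pycia and P. Troyan. A theory of simplicity in games and mechanism design. *Econometrica* 91:1495–1526, 2023.

[Tho21] C. Thomas. Classification of priorities such that deferred acceptance is obviously strategyproof. arXiv:2011.12367, 2020. Conference version in *ACM Conference on Economics and Computation*, 2021.

[Tro19] P. Troyan. Obviously strategy-proof implementation of top trading cycles. *International Economic Review* 60:1249–1261, 2019.
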